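\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}

\title{On Correlated Equilibria under Separate Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We prove that an $n$-person game with compact metric action sets and bounded measurable payoffs has a correlated $\e$-equilibrium for every $\e>0$, provided that each payoff is upper semicontinuous in the player's own action. We assume no convexity, and no continuity in the actions of others. The equilibrium has finite support, and every recommendation is $\e$-optimal conditional on being received. This covers all bounded separately continuous games on such sets, which are known to admit, in general, neither exact correlated equilibria nor approximate Nash equilibria. The result rests on a reduction that holds on arbitrary strategy sets: correlated $\e$-equilibria exist whenever every player but one satisfies the minimax theorem against all strictly opposed adversaries. This condition on an individual payoff function cannot be weakened. We give applications to multilinear preferences, to Bayesian games with arbitrary information, and to infinite-horizon games with private monitoring.

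\medskip
\noindent{\it Key Words:} Separate continuity, correlated equilibrium, minimax theorem, discontinuous games

\medskip
\noindent{\it JEL} Classification: C62, C72, C73

\tableofcontents

\begin{quote}\small
{\it We construct a non-zero sum game on the square, with separately continuous payoff functions, and which has no correlated equilibrium.} \hfill Vieille (1996)

\medskip
{\it \dots\ strategic form games with bounded and separately continuous payoffs need not possess approximate equilibria.} \hfill Levy (2020)
\end{quote}

\section{Introduction}

The classical existence theorems for infinite games, those of Glicksberg (1952) for Nash equilibrium and of Hart and Schmeidler (1989) for correlated equilibrium, assume jointly continuous payoffs. Ghosh, Khan and Uyanik (2023) ask when joint continuity follows from continuity in one coordinate at a time. They show that it does for separately convex preferences on suitable Euclidean domains, and they use separate postulates to axiomatize utility in $n$-person games. They also show, through the inner product on $\ell^2$ with its weak topology, that the implication fails in infinite dimensions. Spaces of mixed and behavioral strategies are typically infinite-dimensional, and so a basic question remains. {\it When separate continuity does not deliver joint continuity, does it still deliver an equilibrium?}

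The two epigraphs record the negative answers. Vieille, replying to a question of Nowak, rules out exact correlated equilibria. Levy, building on Simon and Tomkowicz (2018), rules out approximate Nash equilibria. We show that approximate correlated equilibria always exist, and that much less than separate continuity is needed. The paper makes three contributions.

The {\it first} is a reduction of general games to zero-sum games. Suppose that, for every player but one, the two-person zero-sum game between that player and the coalition of all the others has a value, and continues to have one when any bounded function of the others' strategies is subtracted from her payoff. Then correlated $\e$-equilibria exist (Theorem \ref{t1}). Conversely, a player who fails this test can be paired with an opponent so that they do not exist (Theorem \ref{t2}). Neither theorem involves a topology or a $\sigma$-algebra.

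The {\it second} is an existence theorem with no continuity in the opponents' actions (Theorem \ref{t3}). Compactness and upper semicontinuity in one's own action are the usual assumptions under which a single decision maker has an optimal choice. For bounded measurable games on metric spaces, they already yield correlated $\e$-equilibria. Compactness can even be relaxed to $\sigma$-compactness together with the existence of best replies. In particular, a bounded game with countably many actions has correlated $\e$-equilibria as soon as every belief admits a best reply.

The {\it third} consists of applications: to the multilinear preferences of Fishburn and Roberts (1978) and Ghosh, Khan and Uyanik (2023), to Bayesian games with no restriction on the information structure, and to infinite-horizon games with arbitrary monitoring.

Three lines of earlier work are closest to ours. The first is minimax theory. In two-person zero-sum games, Fan (1953) and Mertens (1986) obtain a value from semicontinuity in each player's own strategy, and Holzman (2023) gives combinatorial conditions for win-lose games. Theorem \ref{t3} is an $n$-person, general-sum counterpart of the results of Fan and Mertens. The second is the duality approach to correlated equilibrium of Hart and Schmeidler (1989) and Nau and McCardle (1990), from which our proof starts. Nowak (1991, 1992) turned to correlation, including the coarse variant of Moulin and Vial (1978), in dynamic games where Nash equilibria were not known to exist.\footnote{In the coarse variant a player must choose her deviation before she hears her recommendation. For compact games, the existence of coarse $\e$-equilibria is a short consequence of Fan's theorem, and we do not claim it as new.} The third is learning theory. Dagan, Daskalakis, Fishelson and Golowich (2024) prove that approximate correlated equilibria exist whenever every player can learn without regret; see also Peng and Rubinstein (2024). Theorem \ref{t1} has a weaker hypothesis and a stronger conclusion, although it provides no algorithm. Regret-free learning can be impossible under the hypotheses of Theorem \ref{t3}.

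Our route differs from the literature on discontinuous games that follows Dasgupta and Maskin (1986) and Reny (1999), which seeks exact Nash equilibria and restricts how a payoff may jump when the opponents move. It also differs from Khan, Pedersen and Stinchcombe (2026), who obtain equilibria in all bounded games by allowing finitely additive strategies. All of our probabilities are countably additive, and most have finite support.

\medskip
\noindent{\it Plan of the paper.} Section 2 states the three theorems and Section 3 applies them. Section 4 gives counterexamples to possible strengthenings, Section 5 concludes, and Section 6 contains the proofs. To our knowledge the theorems, corollaries and propositions are new. The two lemmas are taken or assembled from Fan (1953) and Simons (1972), and the examples adapt known constructions.

\section{Existence of Correlated Equilibria}

Let $I=\{1,\dots,n\}$. A {\it game} consists of non-empty sets $X_i$ and bounded functions $u_i:X\to\R$, where $X=\prod_{i\in I}X_i$. For any set $Z$, let $\Delta(Z)$ denote the {\it finitely supported} probabilities on $Z$. A probability written as the argument of a function denotes an expectation.

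\begin{definition}
A probability $\mu\in\Delta(X)$ is a {\it correlated $\e$-equilibrium} if, for all $i\in I$ and all $x_i,z_i\in X_i$,
\begin{equation}\label{ce}
\sum_{x_{-i}}\mu(x_i,x_{-i})\,\big[u_i(z_i,x_{-i})-u_i(x_i,x_{-i})-\e\big]\le 0 .
\end{equation}
\end{definition}

As in Aumann (1974), a mediator draws $x$ from $\mu$ and privately recommends $x_i$ to player $i$. Condition (\ref{ce}) says that every recommendation, however unlikely, is an $\e$-best reply to the belief it induces. This is stronger than the more common requirement that the gain from disobedience be at most $\e$ on average over recommendations.

\subsection{Games on Arbitrary Sets}

\noindent{\bf Property M:} {\it A bounded function $u:Z\times Y\to\R$ has property {\bf M} if, for every bounded $h:Y\to\R$,}
\begin{equation}\label{M}
\sup_{\alpha\in\Delta(Z)}\ \inf_{y\in Y}\ \big[u(\alpha,y)-h(y)\big]
=\inf_{\nu\in\Delta(Y)}\ \sup_{z\in Z}\ \big[u(z,\nu)-h(\nu)\big].
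\end{equation}

\noindent Player $i$ has property {\bf M} if $u_i$ has it with $Z=X_i$ and $Y=X_{-i}$. Subtracting $h$ leaves her incentives unchanged. The property therefore says that every zero-sum game in which she has these incentives has a value. The inequality $\le$ in (\ref{M}) always holds. Equality holds whenever $Y$ is finite: approximate the bounded set of vectors $u(z,\cdot)\in\R^Y$ by a finite subset and apply von Neumann's minimax theorem.

\begin{theorem}\label{t1}
If all players but at most one have property {\bf M}, then the game has a correlated $\e$-equilibrium for every $\e>0$.
\end{theorem}

The idea of the proof is as follows. If there is no equilibrium, duality provides on each finite set of profiles a weighted plan of deviations that is profitable at every profile. The weights need not converge as the set grows, but the deviation payoffs have a pointwise limit. Property {\bf M} realizes this limit, up to a small error, by a Markov kernel on each $X_i$. A player who follows her kernel for $T$ steps gains at most a constant in total, because the gains telescope. We then return to a single large finite set and divide by its weights to reach a contradiction.\footnote{Hart and Schmeidler (1989) use an invariant distribution of the kernel, which need not exist here. Replacing it by an average along a trajectory is the classical device of Krylov and Bogolyubov. Zhang, Anagnostides, Farina and Sandholm (2024) use that device in regret minimization under the name of a fixed point in expectation.}

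Our second theorem shows that property {\bf M} is exactly the right condition.

\begin{theorem}\label{t2}
Let $u_1:X_1\times X_2\to\R$ be bounded. The following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] The function $u_1$ has property {\bf M}.
\item[{\rm(b)}] For every bounded $u_2$ and every $\e>0$, the game $(u_1,u_2)$ has a correlated $\e$-equilibrium.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r1}
The proof of Theorem \ref{t1} needs only a triangular form of the hypothesis. It suffices that, for every $i$ and all non-empty finite sets $S_j\subseteq X_j$, $j<i$, the function $u_i$ have property {\bf M} with $Z=X_i$ and $Y=\prod_{j<i}S_j\times\prod_{j>i}X_j$. For the last player this is automatic, which is why one player can be exempted.
\end{remark}

\begin{remark}
Suppose that a player can choose finitely supported lotteries so that her average external regret vanishes against every sequence of opposing profiles. Then she has property {\bf M}, by the argument of Freund and Schapire (1999): regret is unaffected by $h$, so one lets the adversary nearly minimize $u_i-h$ at each date and takes $\nu$ to be the empirical distribution of his choices. This is the link between Theorem \ref{t1} and the existence result of Dagan et al.\ (2024).
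\end{remark}

\subsection{Games with Upper Semicontinuous Payoffs}

Now let each player have a measurable space $A_i$ of actions. Let $v_i:A\to\R$ be bounded and measurable for the product $\sigma$-algebra on $A=\prod_iA_i$. We call this a {\it measurable game}. For a measurable space $B$, let $P(B)$ denote the set of all countably additive probabilities on $B$.

\medskip
\noindent{\bf Property U:} {\it Player $i$ has property {\bf U} if {\rm(i)} $A_i$ is a $\sigma$-compact metrizable space with its Borel $\sigma$-algebra; {\rm(ii)} $v_i(\cdot,a_{-i})$ is upper semicontinuous for every $a_{-i}$; and {\rm(iii)} $v_i(\cdot,\beta)$ attains its maximum on $A_i$ for every belief $\beta\in P(A_{-i})$.}

\begin{theorem}\label{t3}
Consider a measurable game and let $\e>0$.
\begin{enumerate}
\item[{\rm(a)}] If all players have property {\bf U}, then the game has a correlated $\e$-equilibrium.
\item[{\rm(b)}] If all players but one have property {\bf U}, then there is a finite convex combination $\mu\in P(A)$ of product probabilities such that
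\begin{equation}\label{cem}
\int_{E\times A_{-i}}\big[v_i(\phi(a_i),a_{-i})-v_i(a)-\e\big]\,d\mu(a)\le0
\end{equation}
for every $i\in I$, every measurable $E\subseteq A_i$ and every measurable $\phi:A_i\to A_i$.
\end{enumerate}
\end{theorem}

\noindent Inequality (\ref{cem}) is the form that (\ref{ce}) takes when the support is not finite. The two ends of property {\bf U}, compact action sets and discrete ones, give the following results.

\begin{corollary}\label{c1}
A measurable game with compact metric action sets, in which each payoff is upper semicontinuous in the player's own action, has a correlated $\e$-equilibrium for every $\e>0$. In particular, so does every game with compact metric action sets and bounded, separately continuous payoffs.
\end{corollary}

\begin{corollary}\label{c2}
Consider a game with countable action sets and bounded payoffs. If every player has a best reply to every belief, then the game has a correlated $\e$-equilibrium for every $\e>0$.
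\end{corollary}

\begin{remark}
Corollary \ref{c1} lies beyond the reach of regret-free learning and of uniform finite approximation. Let a player choose $a\in\{0,1\}^{\N}$, let the opposing profile determine a pair $(k,b)\in\N\times\{0,1\}$, and let her payoff be $1$ if $a(k)=b$ and $0$ otherwise. This payoff is continuous in $a$. Against fresh coordinates and fair random bits, every learning rule earns $1/2$ on average, while the best action in hindsight earns $1$.
\end{remark}

\section{Applications: Equilibrium in $n$-person Games}

\subsection{Multilinear Preferences}

We first take the strategy sets to be mixture sets, for example convex sets, and write $x_i\lambda z_i$ for a mixture. A function $f$ on a mixture set is {\it concave} if $f(x\lambda z)\ge\lambda f(x)+(1-\lambda)f(z)$ for all $x,z$ and all $\lambda\in[0,1]$. It is {\it affine} if equality always holds. A function on a product of mixture sets is {\it multilinear} if it is affine in each coordinate.

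\begin{proposition}\label{p1}
Suppose that, for all players $i$ but at most one, $X_i$ is a mixture set with a compact topology, and $u_i(\cdot,x_{-i})$ is concave and upper semicontinuous for every $x_{-i}$. Then the game has a correlated $\e$-equilibrium for every $\e>0$.
\end{proposition}

\noindent No metrizability, separation axiom or measurability is required. The proposition covers the whole class of games for which Levy (2020) shows that approximate Nash equilibria can fail. It also has a formulation in terms of preferences. Axioms for a multilinear representation are given by Fishburn and Roberts (1978) and by Ghosh, Khan and Uyanik (2023, Proposition 1).

\begin{corollary}\label{c3}
Let each $\succsim_i$ be a preference relation on a product $X$ of mixture sets, with a bounded multilinear representation $u_i$. Suppose that, for all players $i$ but at most one, $X_i$ has a compact topology in which $\{z_i\mid(z_i,x_{-i})\succsim_i x\}$ is closed for every $x\in X$. Then $(u_i)_{i\in I}$ has a correlated $\e$-equilibrium for every $\e>0$.
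\end{corollary}

\noindent The only topological continuity imposed on a player is thus upper separate continuity in one of the $n$ coordinates.

\subsection{Games with Incomplete Information}

Let player $i$ have a Polish space $T_i$ of types, a compact metric space $A_i$ of actions, a prior $p_i\in P(T)$ on $T=\prod_jT_j$, and a bounded Borel payoff $v_i:T\times A\to\R$. Let $X_i$ be the set of her behavioral strategies, that is, of Borel kernels from $T_i$ to $A_i$. Let $u_i$ be her expected payoff under $p_i$.

\begin{proposition}\label{p2}
Suppose that $v_i$ is upper semicontinuous in $a_i$ for all players $i$ but at most one. Then $(X_i,u_i)_{i\in I}$ has a correlated $\e$-equilibrium for every $\e>0$.
\end{proposition}

\noindent The mediator uses a lottery with finitely many outcomes and knows nothing about the types. Obedience is $\e$-optimal for each recommended strategy, in expectation over types. The priors need not be common, and they need not satisfy the absolute continuity condition of Milgrom and Weber (1985) and Balder (1988). Without such a condition, uncorrelated $\e$-equilibria can fail to exist (Simon and Tomkowicz, 2018). The work on correlation in these games by Cotter (1991) and Stinchcombe (2011) concerns exact equilibria and assumes payoffs that are jointly continuous in all actions.

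\subsection{Infinite-Horizon Games with Imperfect Information}

At each date $k=1,2,\dots$, every player chooses an action from a finite set. Nature then draws an outcome from a finite set, with probabilities that may depend on the entire history. Each player observes a signal, which is an arbitrary function of the history so far. A pure strategy assigns an action to each finite sequence of the player's signals. Player $i$ receives $f_i(\omega)$, where $\omega$ is the infinite play and $f_i$ is bounded and Borel. Plays and strategies carry the product topology.

\begin{proposition}\label{p3}
If every $f_i$ is upper semicontinuous, then the strategic form has a correlated $\e$-equilibrium for every $\e>0$. If one of the $f_i$ is merely Borel, then the conclusion of Theorem \ref{t3}{\rm(b)} holds.
\end{proposition}

\noindent The mediator speaks only once, before play begins. Upper semicontinuous payoffs include undiscounted objectives such as staying forever in a given set of states, or maximizing the infimum of the stage payoffs.

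\section{Counterexamples}

For bounded separately continuous games on the unit square, the picture is now complete.

\begin{center}
\begin{tabular}{lll}
\hline
 & exact & approximate\\ \hline
mixed Nash equilibrium & may fail (Vieille, 1996) & may fail (Example \ref{e1})\\
correlated equilibrium & may fail (Vieille, 1996) & exists (Corollary \ref{c1})\\ \hline
\end{tabular}
\end{center}

\subsection{The Need for Correlation}

Levy's counterexample comes from a three-person Bayesian game, and Simon and Tomkowicz (2022) have since constructed a two-person Bayesian game without measurable $\e$-equilibria. We give a short, direct two-person example. It is built on the inner product used by Ghosh, Khan and Uyanik (2023), and on the familiar device in which one player imitates and the other applies a given map; see Babichenko (2016).

\begin{example}\label{e1}
Let $B$ be the closed unit ball of $\ell^2$ with its weak topology. By Benyamini and Sternfeld (1983), there are $c,L>0$ and a map $F:B\to B$ that is $L$-Lipschitz in norm and satisfies $\|x-F(x)\|\ge c$ for all $x\in B$. Let
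\begin{align*}
X_1&=\{(x,s)\in B\times[0,1]\mid \|x\|^2\le s\},\\
X_2&=\{(y,z,t)\in B\times B\times[0,1]\mid \|z-F(w)\|^2\le L^2(\|w\|^2-2\langle w,y\rangle+t)\ \ \forall w\in B\},
\end{align*}
and let $u_1=2\langle x,z\rangle-s$ and $u_2=2\langle x,y\rangle-t$. Both sets are convex, compact and metrizable, and $(x,F(x),\|x\|^2)\in X_2$ for every $x\in B$. The payoffs are bounded, multilinear and separately continuous, so mixed strategies can be replaced by their barycenters.

At any profile, a deviation to $(z,\|z\|^2)$ gains player 1
\[
\|z\|^2-2\langle x,z\rangle+s\ \ge\ \|x-z\|^2,
\]
and a deviation to $(x,F(x),\|x\|^2)$ gains player 2
\[
\|x\|^2-2\langle x,y\rangle+t\ \ge\ L^{-2}\|z-F(x)\|^2 .
\]
If both gains are at most $\e$, then $c\le(1+L)\sqrt\e$. Hence there is no Nash $\e$-equilibrium for small $\e$. By the Hahn--Mazurkiewicz theorem each $X_i$ is a continuous image of $[0,1]$, and composing with these maps moves the game to the square.
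\end{example}

\subsection{The Hypotheses of Theorem \ref{t3}}

Both (\ref{ce}) and (\ref{cem}) imply that no player gains more than $\e$ by switching to a fixed action. Each example below violates this consequence.

\begin{example}
In the larger-number game of Wald (1945), $A_1=A_2=\N$, and a player receives $1$ if her number is strictly larger and $0$ otherwise. The payoffs sum to at most $1$, while against any belief each player can obtain almost $1$. So (\ref{cem}) fails for $\e<1/2$. Hence {\bf U}(iii) cannot be dropped, and two players cannot be exempted.

Now compactify by adding an action $\infty$. It pays its user $-1$, and a finite action pays $0$ against it. Each payoff is then continuous in the {\it opponent's} action. Under any $\mu$, deviations to large finite numbers yield gains whose sum approaches at least $2-\mu(\N\times\N)\ge1$. Thus continuity in the opponent's action is no substitute for upper semicontinuity in one's own.
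\end{example}

\begin{example}
Let $A_1=A_2=\N^{\N}$. Put $v_1(a,b)=1$ if $a(k)>b(k)$ for all large $k$, and $v_1(a,b)=0$ otherwise. Put $v_2(a,b)=v_1(b,a)$. Given a belief $\beta$, choose $a(k)$ with $\beta\{b\mid b(k)\ge a(k)\}\le2^{-k}$. By the Borel--Cantelli lemma, $a$ earns $1$, so best replies always exist. Since $v_1+v_2\le1$, (\ref{cem}) fails for $\e<1/2$. With the discrete metric, the game violates only {\bf U}(i). Transported to $[0,1]$ by a Borel isomorphism, it violates only {\bf U}(ii). It also shows that countability is needed in Corollary \ref{c2}.
\end{example}

\begin{example}
Let $A_1=[0,1]$. Let $A_2$ be the countable set of finite unions of rational open intervals with total length at most $1/4$. Put $v_1(a,b)=1$ if $a\notin b$ and $v_1(a,b)=0$ otherwise, and put $v_2=1-v_1$. Player 1 has property {\bf U}. Against a finitely supported belief, player 2 can obtain $1$. Player 1 can obtain at least $3/4$, as one sees by averaging over Lebesgue measure. So for $\e<3/8$, the probability in Theorem \ref{t3}(b) cannot have finite support.
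\end{example}

\begin{example}
Assume the continuum hypothesis and, following Sierpi\'nski, well-order $[0,1]$ by $\preceq$ with countable initial segments. For each $b$, choose an open set $O_b\supseteq\{a\mid a\preceq b\}$ of Lebesgue measure at most $1/4$. Let $v_1(a,b)$ be the indicator of $a\notin O_b$, and let $v_2(a,b)=v_1(b,a)$. Each payoff is upper semicontinuous in the player's own action, and $v_1+v_2\le1$. Against a finitely supported belief each player can obtain at least $3/4$. So there is no correlated $\e$-equilibrium for $\e<1/4$, and measurability cannot be omitted from Corollary \ref{c1}.
\end{example}

\section{Concluding Remarks}

We close with three remarks.

The first concerns the division of labor within the continuity postulate. Upper semicontinuity in a player's own action, on a compact set, is what prevents an endless race to outdo the others. It suffices for approximate correlated equilibrium. Further continuity is needed only to remove the approximation or the correlation, and Section 4 shows that separate continuity removes neither.

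The second concerns the size of the mediator's lottery. Our proof uses Tychonoff's theorem and gives no bound on the support. It would be useful to know which quantitative forms of property {\bf M} give bounds for the conditional notion (\ref{ce}).

The third concerns two limits of the argument. The number of players is finite, and we do not know whether $\sigma$-compactness in property {\bf U} can be replaced by the assumption that $A_i$ is Polish.

\section{Proofs of the Results}

The proofs follow the order of the statements. After a positive affine transformation, we may assume that all payoffs lie in $[0,1]$ and that $\e<1$.

\begin{proof}[Proof of Theorem \ref{t1}]
Let players $1,\dots,n-1$ have property {\bf M}, and suppose that there is no correlated $\e$-equilibrium. A {\it box} is a set $F=\prod_iF_i$ with each $F_i\subseteq X_i$ finite and non-empty. Boxes are directed by inclusion.

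\smallskip
\noindent{\it Step 1 (a profitable plan on each box).} Fix a box $F$. The inequalities (\ref{ce}), for $i\in I$, $x_i\in F_i$ and $z_i\in X_i$, define closed subsets of the simplex $\Delta(F)$ with empty intersection. By compactness, finitely many of them already have empty intersection. The largest of their left-hand sides is then positive at every $\mu\in\Delta(F)$. By von Neumann's minimax theorem there are weights $\lambda_i(x_i,z_i)\ge0$, only finitely many of them non-zero, such that
\[
\sum_{i\in I}\sum_{z_i}\lambda_i(x_i,z_i)\big[u_i(z_i,x_{-i})-u_i(x)-\e\big]>0\qquad\text{for all }x\in F.
\]
These finitely many strict inequalities survive if we add a small positive number to every $\lambda_i(x_i,x_i)$, $x_i\in F_i$. We may therefore assume that
\[
\lambda_i^F(x_i):=\sum_{z_i}\lambda_i(x_i,z_i)>0\qquad\text{for all }x_i\in F_i .
\]
Define $h_i^F:X\to[0,1]$ as follows. For $x_i\in F_i$ and every $y\in X_{-i}$, let
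\[
h_i^F(x_i,y)=\frac1{\lambda_i^F(x_i)}\sum_{z_i}\lambda_i(x_i,z_i)\,u_i(z_i,y).
\]
For $x_i\notin F_i$, let $h_i^F(x_i,y)=u_i(x_i,y)$. Then
\begin{equation}\label{dual}
\sum_{i\in I}\lambda_i^F(x_i)\big[h_i^F(x)-u_i(x)-\e\big]>0\qquad\text{for all }x\in F.
\end{equation}
Each $h_i^F(x_i,\cdot)$ is a convex combination of functions $u_i(z_i,\cdot)$. Hence
\begin{equation}\label{bound}
h_i^F(x_i,\nu)\le\sup_{z_i\in X_i}u_i(z_i,\nu)\qquad\text{for all }x_i\in X_i\text{ and }\nu\in\Delta(X_{-i}).
\end{equation}

\smallskip
\noindent{\it Step 2 (the limit plan).} By Tychonoff's theorem, the net $F\mapsto(h_1^F,\dots,h_n^F)$ has a cluster point $(h_1,\dots,h_n)$ in $([0,1]^X)^n$. Each inequality in (\ref{bound}) involves finitely many coordinates, so it also holds for $h_i$.

\smallskip
\noindent{\it Step 3 (finite trajectories).} Fix an integer $T\ge2/\e$. We construct finite sets $S_i\subseteq X_i$ in the order $i=1,\dots,n$. Put $Y_i=X_{-i}$ for $i<n$, and $Y_n=S_1\times\dots\times S_{n-1}$. In each case $u_i$ has property {\bf M} on $X_i\times Y_i$: by hypothesis if $i<n$, and because $Y_n$ is finite if $i=n$.\footnote{Under the hypothesis of Remark \ref{r1}, take $Y_i=\prod_{j<i}S_j\times\prod_{j>i}X_j$. Nothing else changes.}

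For each $x_i\in X_i$, apply (\ref{M}) with $h=h_i(x_i,\cdot)$. Its right-hand side is non-negative by Step 2. So there is $q_i(x_i)\in\Delta(X_i)$ with
\begin{equation}\label{kernel}
u_i(q_i(x_i),y)\ge h_i(x_i,y)-\e/4\qquad\text{for all }y\in Y_i .
\end{equation}
Choose any $\pi_i^0\in\Delta(X_i)$ and define
\[
\pi_i^{t+1}=\sum_{x_i}\pi_i^t(x_i)\,q_i(x_i),\qquad m_i=\sum_{t=0}^{T-1}\pi_i^t .
\]
The measure $m_i$ has total mass $T$ and finite support. Let $S_i$ be its support. For $y\in Y_i$, (\ref{kernel}) gives
\begin{equation}\label{tele}
\sum_{x_i\in S_i}m_i(x_i)\big[h_i(x_i,y)-u_i(x_i,y)\big]
\le\sum_{t=0}^{T-1}\big[u_i(\pi_i^{t+1},y)-u_i(\pi_i^t,y)\big]+\frac{T\e}4
\le1+\frac{T\e}4 .
\end{equation}

\smallskip
\noindent{\it Step 4 (the contradiction).} The set $S=\prod_iS_i$ is a box, and $S_{-i}\subseteq Y_i$ for every $i$. Since $(h_i)_{i\in I}$ is a cluster point, there is a box $F\supseteq S$ such that $h_i^F\le h_i+\e/4$ on $S$ for every $i$. By (\ref{tele}), for all $i\in I$ and $y\in S_{-i}$,
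\begin{equation}\label{neg}
\sum_{x_i\in S_i}m_i(x_i)\big[h_i^F(x_i,y)-u_i(x_i,y)-\e\big]\le1-\frac{T\e}2\le0 .
\end{equation}
For $x_j\in S_j$, put $w_j(x_j)=m_j(x_j)/\lambda_j^F(x_j)>0$. Multiply (\ref{dual}) by $\prod_jw_j(x_j)$ and sum over $x\in S$. This gives
\[
0<\sum_{i\in I}\ \sum_{y\in S_{-i}}\Big(\prod_{j\ne i}w_j(y_j)\Big)\sum_{x_i\in S_i}m_i(x_i)\big[h_i^F(x_i,y)-u_i(x_i,y)-\e\big],
\]
which contradicts (\ref{neg}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Theorem \ref{t1} shows that (a) implies (b). Assume (b), and fix a bounded $h:X_2\to\R$. Put $g(x_1,x_2)=u_1(x_1,x_2)-h(x_2)$ and $u_2=-g$. Let $\mu$ be a correlated $\e$-equilibrium of $(u_1,u_2)$, with marginals $\alpha$ and $\nu$. Sum (\ref{ce}) over $x_i$ with $z_i$ fixed, and note that $h$ cancels from the inequalities of player 1. We obtain
\[
\sup_{z_1}g(z_1,\nu)\le g(\mu)+\e\qquad\text{and}\qquad\inf_{z_2}g(\alpha,z_2)\ge g(\mu)-\e .
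\]
The two sides of (\ref{M}) therefore differ by at most $2\e$, for every $\e>0$.
\end{proof}

We now prepare for Theorem \ref{t3}. The first lemma is a case of the minimax theorem of Fan (1953), and we include its short proof.

\begin{lemma}\label{l1}
Let $Z$ be a non-empty mixture set with a compact topology, and let $Y$ be a non-empty set. Let $g:Z\times Y\to\R$ be bounded, and concave and upper semicontinuous in $z$. Then
\[
\inf_{\nu\in\Delta(Y)}\sup_{z}g(z,\nu)=\sup_z\inf_yg(z,y).
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ is clear. Let $c$ be smaller than the left-hand side, and let $Y_0\subseteq Y$ be finite and non-empty. By (\ref{M}) for finite $Y_0$, some $\alpha\in\Delta(Z)$ has $g(\alpha,y)\ge c$ for all $y\in Y_0$. By concavity and induction on the size of the support of $\alpha$, some $z\in Z$ has $g(z,\cdot)\ge g(\alpha,\cdot)$. So the closed sets $\{z\mid g(z,y)\ge c\}$, $y\in Y$, have the finite intersection property. By compactness they have a common point.
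\end{proof}

To pass beyond compact sets we use the following result of Simons (1972).

\medskip
\noindent{\bf Simons' inequality.} {\it Let $(f_k)$ be a uniformly bounded sequence of real functions on a set $B$. Suppose that $\sum_kt_kf_k$ attains its supremum on $B$ whenever $t_k\ge0$ and $\sum_kt_k=1$. Then}
\[
\inf\Big\{\sup_Bf\ \Big|\ f\in\operatorname{co}\{f_1,f_2,\dots\}\Big\}\le\sup_{b\in B}\,\limsup_{k}f_k(b).
\]

Call a bounded function $g:B\times Y\to\R$ {\it regular} if $B$ is $\sigma$-compact and metrizable, $g(\cdot,y)$ is upper semicontinuous for every $y$, and $g(\cdot,\nu)$ attains its maximum for every countably supported probability $\nu$ on $Y$.

\begin{lemma}\label{l2}
If $g$ is regular, then
\[
\inf_{\nu\in\Delta(Y)}\sup_{b\in B}g(b,\nu)=\sup_{\alpha\in P(B)}\inf_{y\in Y}g(\alpha,y).
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ is clear. Let $w$ denote the right-hand side. Write $B$ as an increasing union of non-empty compact sets $C_k$. The set $P(C_k)$ is convex and weakly compact, and $\alpha\mapsto g(\alpha,y)$ is affine and upper semicontinuous on it. By Lemma \ref{l1} there is $\nu_k\in\Delta(Y)$ with $g(\cdot,\nu_k)\le w+1/k$ on $C_k$. The functions $f_k=g(\cdot,\nu_k)$ thus satisfy $\limsup_kf_k\le w$ on $B$. Each countable convex combination of them has the form $g(\cdot,\nu)$ with $\nu$ countably supported, so it attains its maximum. Each finite convex combination has this form with $\nu\in\Delta(Y)$. Simons' inequality now gives $\le$.
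\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Fatou's lemma, {\bf U}(ii) implies that $v_i(\cdot,\beta)$ is upper semicontinuous for every $\beta\in P(A_{-i})$.

A {\it device} consists of finite message sets $K_i$, a probability $p$ on $K=\prod_iK_i$ whose marginals $p_i$ have full support, and a mixed action $\sigma_i(k_i)\in P(A_i)$ for each $k_i\in K_i$. The {\it belief} of player $i$ at $k_i$ is
\[
\beta_i(k_i)=\sum_{k_{-i}}p(k_{-i}\mid k_i)\bigotimes_{j\ne i}\sigma_j(k_j).
\]
Her {\it gain} from $z\in A_i$ at $k_i$ is $v_i(z,\beta_i(k_i))-v_i(\sigma_i(k_i),\beta_i(k_i))$. The {\it regret} of the device is the supremum of these gains over all $i$, $k_i$ and $z$. Put $\delta=\e/(2n)$.

\smallskip
\noindent{\it Step 1 (a device with small regret).} Consider the mixed extension, with $X_i=P(A_i)$ and $u_i(\sigma)=\int v_i\,d\bigotimes_j\sigma_j$. Let player $i$ have property {\bf U}, and let $h:X_{-i}\to\R$ be bounded. Define $g$ on $A_i\times X_{-i}$ by
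\[
g(a_i,\sigma_{-i})=v_i\Big(a_i,\bigotimes_{j\ne i}\sigma_j\Big)-h(\sigma_{-i}).
\]
A countably supported probability on $X_{-i}$ induces a belief in $P(A_{-i})$, so $g$ is regular. By Fubini's theorem, $g(\sigma_i,\sigma_{-i})=u_i(\sigma)-h(\sigma_{-i})$. Lemma \ref{l2} therefore gives (\ref{M}) for $u_i$.

By Theorem \ref{t1}, the mixed extension has a correlated $(\delta^2/2)$-equilibrium $p$. Take as messages the mixed actions that $p$ recommends with positive probability. This gives a device with regret at most $\delta^2/2$.

\smallskip
\noindent{\it Step 2 (finite supports, for part {\rm(a)} only).} Fix a player $j$ and a message $k_j$. For $\tau\in P(A_j)$, let $R(\tau)$ be the regret of the device obtained on replacing $\sigma_j(k_j)$ by $\tau$. Let $B$ be the topological disjoint union of one copy of $A_i$ for each pair $(i,k_i)$. For a point $b=(i,k_i,z)$ of $B$ and $y\in A_j$, let $g(b,y)$ be the gain of player $i$ from $z$ at $k_i$ when $\sigma_j(k_j)$ is replaced by the point mass at $y$.

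The measure $\sigma_j(k_j)$ occurs at most once in each product measure that enters a gain. By Fubini's theorem, $g$ is jointly measurable, and $g(b,\tau)$ is the corresponding gain when $\sigma_j(k_j)$ is replaced by $\tau$. Thus $R(\tau)=\sup_bg(b,\tau)$.

On each of the finitely many pieces of $B$, the function $g(\cdot,\tau)$ is an expected payoff against a belief, minus a constant. Since all players have property {\bf U}, it is upper semicontinuous and attains its maximum. So $g$ is regular. For $\tau=\sigma_j(k_j)$, Lemma \ref{l2} and Fubini's theorem give
\[
\inf_{\nu\in\Delta(A_j)}R(\nu)=\sup_{\alpha\in P(B)}\inf_{y\in A_j}g(\alpha,y)\le\sup_{\alpha\in P(B)}g(\alpha,\tau)=R(\tau).
\]
Hence $\sigma_j(k_j)$ can be replaced by a finitely supported probability with an arbitrarily small increase in regret. Do this in turn for each of the finitely many pairs $(j,k_j)$. We obtain a device with regret at most $\delta^2$ in which every mixed action has finite support.

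\smallskip
\noindent{\it Step 3 (pure recommendations).} In both parts we now have a device with regret at most $\delta^2$. Let $G_i(k_i)$ be the measurable set of actions whose payoff against $\beta_i(k_i)$ is within $\delta$ of the supremum. By Markov's inequality, $\sigma_i(k_i)$ gives this set probability at least $1-\delta$. Let $\sigma_i'(k_i)$ be $\sigma_i(k_i)$ conditioned on $G_i(k_i)$, and let $\beta_i'(k_i)$ denote the resulting beliefs.

Conditioning changes each mixed action by at most $\delta$ in total variation, and hence each belief by at most $(n-1)\delta$. Payoffs lie in $[0,1]$, so for all $a_i\in G_i(k_i)$ and $z\in A_i$,
\begin{equation}\label{pure}
v_i(z,\beta_i'(k_i))-v_i(a_i,\beta_i'(k_i))\le\delta+2(n-1)\delta\le\e .
\end{equation}
Put $\mu=\sum_kp(k)\bigotimes_j\sigma_j'(k_j)$. The left-hand side of (\ref{cem}) equals
\[
\sum_{k_i}p_i(k_i)\int_E\big[v_i(\phi(a_i),\beta_i'(k_i))-v_i(a_i,\beta_i'(k_i))-\e\big]\,d\sigma_i'(k_i)(a_i),
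\]
which is non-positive by (\ref{pure}). This proves (b). In part (a), $\mu$ has finite support, and taking $E$ to be a singleton and $\phi$ to be constant gives (\ref{ce}).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c1} and \ref{c2}]
On a compact metric space, {\bf U}(ii) implies {\bf U}(iii), by Fatou's lemma and the Weierstrass theorem. A separately continuous function on a finite product of compact metric spaces is jointly Borel. This follows by induction from the joint measurability of functions that are continuous in one variable and measurable in the other (Aliprantis and Border, 2006, Lemma 4.51). On a countable set with the discrete topology, {\bf U}(i), {\bf U}(ii) and measurability are automatic. In each case Theorem \ref{t3}(a) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1} and Corollary \ref{c3}]
Lemma \ref{l1}, applied to $u_i-h$, shows that each non-exempt player has property {\bf M}. Theorem \ref{t1} then gives the proposition.

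For the corollary, fix a non-exempt player $i$ and a profile $x_{-i}$. The function $u_i(\cdot,x_{-i})$ is affine, so its range is an interval. For each real $c$, the set $\{z_i\mid u_i(z_i,x_{-i})\ge c\}$ is therefore empty, or all of $X_i$, or equal to $\{z_i\mid(z_i,x_{-i})\succsim_i(x_i,x_{-i})\}$ for some $x_i$. In each case it is closed, and the proposition applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
We use the following result of Balder (1988, Section 2). Given a probability space $(T_i,\rho)$ and a compact metric space $A_i$, the set of kernels from $T_i$ to $A_i$ has a compact topology, its weak topology, in which
\[
\sigma_i\mapsto\int_{T_i}\int_{A_i}g(t_i,a_i)\,\sigma_i(da_i\mid t_i)\,\rho(dt_i)
\]
is upper semicontinuous for every bounded, jointly measurable $g$ that is upper semicontinuous in $a_i$.

For a non-exempt player $i$, let $\rho$ be the marginal of $p_i$ on $T_i$, and let $p_i(\cdot\mid t_i)$ be a regular conditional probability. For fixed $\sigma_{-i}$, the payoff $u_i(\cdot,\sigma_{-i})$ has the displayed form with
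\[
g(t_i,a_i)=\int_{T_{-i}}\int_{A_{-i}}v_i(t,a)\bigotimes_{j\ne i}\sigma_j(da_j\mid t_j)\,p_i(dt_{-i}\mid t_i).
\]
This function is bounded and Borel, and it is upper semicontinuous in $a_i$ by Fatou's lemma. So $u_i$ is affine and upper semicontinuous on the compact convex set $X_i$, and Proposition \ref{p1} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
Each set of pure strategies is a countable product of finite sets, so it is compact and metrizable. Let $Q_a$ be the distribution over plays induced by a pure profile $a$. The probability of a given finite history depends on finitely many coordinates of $a$, so $a\mapsto Q_a$ is weakly continuous. Hence $v_i(a)=\int f_i\,dQ_a$ is Borel when $f_i$ is Borel, and upper semicontinuous when $f_i$ is upper semicontinuous. In the latter case player $i$ has property {\bf U}. Theorem \ref{t3} gives both assertions.
\end{proof}

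\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aliprantis, C. D. and K. C. Border (2006): {\it Infinite Dimensional Analysis}, 3rd ed., Berlin: Springer.
\item Aumann, R. J. (1974): ``Subjectivity and correlation in randomized strategies,'' {\it Journal of Mathematical Economics}, 1, 67--96.
\item Babichenko, Y. (2016): ``Query complexity of approximate Nash equilibria,'' {\it Journal of the ACM}, 63.
\item Balder, E. J. (1988): ``Generalized equilibrium results for games with incomplete information,'' {\it Mathematics of Operations Research}, 13, 265--276.
\item Benyamini, Y. and Y. Sternfeld (1983): ``Spheres in infinite-dimensional normed spaces are Lipschitz contractible,'' {\it Proceedings of the American Mathematical Society}, 88, 439--445.
\item Cotter, K. D. (1991): ``Correlated equilibrium in games with type-dependent strategies,'' {\it Journal of Economic Theory}, 54, 48--68.
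\item Dagan, Y., C. Daskalakis, M. Fishelson and N. Golowich (2024): ``From external to swap regret 2.0: An efficient reduction for large action spaces,'' {\it Proceedings of STOC}; arXiv:2310.19786.
\item Dasgupta, P. and E. Maskin (1986): ``The existence of equilibrium in discontinuous economic games, I: Theory,'' {\it Review of Economic Studies}, 53, 1--26.
\item Fan, K. (1953): ``Minimax theorems,'' {\it Proceedings of the National Academy of Sciences}, 39, 42--47.
\item Fishburn, P. C. and F. S. Roberts (1978): ``Mixture axioms in linear and multilinear utility theories,'' {\it Theory and Decision}, 9, 161--171.
\item Freund, Y. and R. E. Schapire (1999): ``Adaptive game playing using multiplicative weights,'' {\it Games and Economic Behavior}, 29, 79--103.
\item Ghosh, A., M. A. Khan and M. Uyanik (2023): ``On continuity of separately convex preferences and correspondences,'' arXiv:2310.00531, revised version.
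\item Glicksberg, I. L. (1952): ``A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points,'' {\it Proceedings of the American Mathematical Society}, 3, 170--174.
\item Hart, S. and D. Schmeidler (1989): ``Existence of correlated equilibria,'' {\it Mathematics of Operations Research}, 14, 18--25.
\item Holzman, R. (2023): ``The minimax property in infinite two-person win-lose games,'' arXiv:2310.19314.
\item Khan, M. A., A. P. Pedersen and M. B. Stinchcombe (2026): ``All games have equilibria,'' arXiv:2607.15452.
\item Levy, Y. J. (2020): ``On games without approximate equilibria,'' {\it International Journal of Game Theory}, 49, 1125--1128.
\item Mertens, J.-F. (1986): ``The minmax theorem for u.s.c.--l.s.c.\ payoff functions,'' {\it International Journal of Game Theory}, 15, 237--250.
\item Milgrom, P. R. and R. J. Weber (1985): ``Distributional strategies for games with incomplete information,'' {\it Mathematics of Operations Research}, 10, 619--632.
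\item Moulin, H. and J.-P. Vial (1978): ``Strategically zero-sum games,'' {\it International Journal of Game Theory}, 7, 201--221.
\item Nau, R. F. and K. F. McCardle (1990): ``Coherent behavior in noncooperative games,'' {\it Journal of Economic Theory}, 50, 424--444.
\item Nowak, A. S. (1991): ``Existence of correlated weak equilibria in discounted stochastic games with general state space,'' in {\it Stochastic Games and Related Topics}, Dordrecht: Kluwer.
\item Nowak, A. S. (1992): ``Correlated relaxed equilibria in nonzero-sum linear differential games,'' {\it Journal of Mathematical Analysis and Applications}, 163, 104--112.
\item Peng, B. and A. Rubinstein (2024): ``Fast swap regret minimization and applications to approximate correlated equilibria,'' {\it Proceedings of STOC}.
\item Reny, P. J. (1999): ``On the existence of pure and mixed strategy Nash equilibria in discontinuous games,'' {\it Econometrica}, 67, 1029--1056.
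\item Simon, R. S. and G. Tomkowicz (2018): ``A Bayesian game without $\epsilon$-equilibria,'' {\it Israel Journal of Mathematics}, 227, 215--231.
\item Simon, R. S. and G. Tomkowicz (2022): ``A measure theoretic paradox from a continuous colouring rule,'' arXiv:2203.11158.
\item Simons, S. (1972): ``A convergence theorem with boundary,'' {\it Pacific Journal of Mathematics}, 40, 703--708.
\item Stinchcombe, M. B. (2011): ``Correlated equilibrium existence for infinite games with type-dependent strategies,'' {\it Journal of Economic Theory}, 146, 638--655.
\item Vieille, N. (1996): ``On equilibria on the square,'' {\it International Journal of Game Theory}, 25, 199--205.
\item Wald, A. (1945): ``Generalization of a theorem by v.\ Neumann concerning zero sum two person games,'' {\it Annals of Mathematics}, 46, 281--286.
\item Zhang, B. H., I. Anagnostides, G. Farina and T. Sandholm (2024): ``Efficient $\Phi$-regret minimization with low-degree swap deviations in extensive-form games,'' {\it Advances in Neural Information Processing Systems}, 37.
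\end{list}

\end{document}
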